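\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pll}{\,\|\,}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Cup products of triangular monomial algebras]{A short proof that cup
products vanish for triangular monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Artenstein, Letz, Oswald and Solotar
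that any two Hochschild cohomology classes of positive degree of a triangular
monomial algebra have product zero. Working in the reduced bar complex, we
split every cocycle into cocycles that are each supported on one arrow. The
argument needs no minimal resolution and no construction of a diagonal map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an algebra over a field $\kk$, with enveloping algebra
$A^{\mathrm e}$. Its Hochschild cohomology
\[
\HH^*(A) = \bigoplus_{n \geqslant 0} \Ext^n_{A^{\mathrm e}}(A,A)
\]
is a ring under the cup product, and Murray Gerstenhaber \cite{Ger63} showed
that this ring is graded-commutative. On the bar resolution the product has a
one-line formula. Smaller resolutions are better suited to finding the groups
$\HH^n(A)$, but transporting the product to them can take considerable work.

This note concerns algebras $A = \kk Q/I$ with $Q$ a finite quiver. Such an
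algebra is \emph{monomial} if $I$ is generated by paths of length at least two,
and \emph{triangular} if $Q$ has no oriented cycles. We show that the following
theorem of \cite{ALOS24} can be proved directly with the bar resolution.

\begin{introthm}[Theorem~\ref{main}] \label{intromain}
If $A$ is a triangular monomial algebra, then
$\HH^m(A) \smile \HH^n(A) = 0$ for all $m,n \geq 1$.
\end{introthm}

The case of radical square zero is contained in work of Claude Cibils
\cite{Cib98}. Juan Carlos Bustamante \cite{Bus06} stated
Theorem~\ref{intromain} as a conjecture and settled it for quadratic string
algebras, and Mar{\'\i}a Julia Redondo and Lucrecia Rom{\'a}n \cite{RR14}
extended this to all triangular string algebras. The conjecture was proved by
Dalia Artenstein, Janina Letz, Amrei Oswald and Andrea Solotar \cite{ALOS24},
and theirs is the only earlier proof we know. They study the overlaps of
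relations that index Bardzell's resolution \cite{Bar97}, write down a diagonal
map on that resolution, and verify by a case analysis on parities that it is a
chain map. They then show that the terms of an irreducible cocycle share a
subpath. It follows that, for irreducible cocycles $f$ and $g$, one of
$f \smile g$ and $g \smile f$ is the zero cochain, and graded-commutativity
finishes their proof.

We keep this last step, which is due to \cite[Section~6]{ALOS24}, and replace
everything before it by Proposition~\ref{decomposition}: in the reduced bar
complex, a cocycle of positive degree is a sum of cocycles each supported on one
arrow. A basis cochain has an input path and an output path. If they differ, we
use the arrow at which they branch apart, which the differential preserves. If
they agree, we use a telescoping sum. The relations enter only through the fact
that a product of basis paths is a basis path or zero. We do not recover the
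diagonal map of \cite{ALOS24}, which also applies to quivers with oriented
cycles.

Section~\ref{sec:reduced} recalls the only two results that we quote, both
classical and neither specific to monomial or triangular algebras. The
decomposition is proved in Section~\ref{sec:decomposition} and the theorem in
Section~\ref{sec:cup}.

\section{Reduced cochains} \label{sec:reduced}

From now on $A = \kk Q/I$ is a triangular monomial algebra. The paths outside
$I$ form a basis $\cB$ of $A$, and every subpath of a path in $\cB$ lies in
$\cB$.

\begin{notation}
We write $Q_0$ and $Q_1$ for the sets of vertices and arrows, and $s(p)$ and
$t(p)$ for the source and target of a path $p$. Vertices are the \emph{trivial}
paths. The concatenation $pq$ is defined when $s(p) = t(q)$. Two paths are
\emph{parallel} if they have the same source and the same target. Since $Q$ has
no oriented cycles, an arrow occurs at most once in any path.
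\end{notation}

An \emph{$n$-cochain} is a multilinear map $f \colon A^n \to A$. The ring
$\HH^*(A)$ is the cohomology of the cochains, with differential
\begin{equation} \label{differential}
\begin{aligned}
\partial f(a_0,\ldots,a_n) = a_0 f(a_1,\ldots,a_n)
&+ \sum_{i=1}^n (-1)^i f(a_0,\ldots,a_{i-1}a_i,\ldots,a_n) \\
&+ (-1)^{n+1} f(a_0,\ldots,a_{n-1})\, a_n
\end{aligned}
\end{equation}
and product
\begin{equation} \label{cup}
(f \smile g)(a_1,\ldots,a_{m+n})
= f(a_1,\ldots,a_m)\, g(a_{m+1},\ldots,a_{m+n})\,.
\end{equation}
The first result we quote is graded-commutativity \cite{Ger63}: the classes of
cocycles $f$ and $g$ of degrees $m$ and $n$ satisfy
\begin{equation} \label{commutative}
[f \smile g] = (-1)^{mn}\, [g \smile f]\,.
\end{equation}

\begin{definition}
Let $n \geq 1$. A tuple $(p_1,\ldots,p_n) \in \cB^n$ is \emph{composable} if
the $p_i$ are nontrivial and $p_1 \cdots p_n$ is a path in $Q$; this path may
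lie in $I$. An $n$-cochain is \emph{reduced} if it sends each composable tuple
to a linear combination of paths parallel to $p_1 \cdots p_n$, and sends all
other tuples in $\cB^n$ to zero. We write $C^n$ for the space of reduced
$n$-cochains.
\end{definition}

The second result we quote is that, for $n \geq 1$,
\begin{equation} \label{reduction}
\partial C^n \subseteq C^{n+1}
\quad \text{and every class in $\HH^n(A)$ contains a reduced cocycle.}
\end{equation}
This is the usual normalization with respect to the separable subalgebra
$E = \kk Q_0$. Indeed, the bimodules
$A \otimes_E (A/E)^{\otimes_E n} \otimes_E A$ form a quotient of the bar
resolution that is again a projective resolution of $A$; see \cite{Cib90}, or
\cite[Section~1]{Bus06} for a summary. Hence the quotient map is a homotopy
equivalence, and $\Hom_{A^{\mathrm e}}(-,A)$ turns it into the inclusion of the
reduced cochains.

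\section{Decomposition of cocycles} \label{sec:decomposition}

\begin{definition}
A reduced cochain $f$ is \emph{supported on} the arrow $\alpha$ if $\alpha$
occurs in $p_1 \cdots p_n$ for every composable tuple with
$f(p_1,\ldots,p_n) \neq 0$.
\end{definition}

\begin{proposition} \label{decomposition}
Let $n \geq 1$. Every cocycle in $C^n$ is a sum of cocycles in $C^n$, each of
which is supported on some arrow.
\end{proposition}

The proof takes two lemmas. For the first we use a basis of parallel paths, as
in \cite{Cib98}. Given a composable tuple $(p_1,\ldots,p_n)$ and a path
$b \in \cB$ parallel to $p = p_1 \cdots p_n$, let $(p_1,\ldots,p_n \pll b)$ be
the cochain that sends this tuple to $b$ and all other tuples in $\cB^n$ to
zero. These cochains form a basis of $C^n$. We call $p$ the \emph{input} and
$b$ the \emph{output}.

Suppose $p \neq b$. Removing the longest common left factor of $p$ and $b$
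leaves two distinct parallel paths. Neither is trivial, since the other would
then be an oriented cycle. So there are unique factorizations
\begin{equation} \label{branching}
p = c\, \alpha\, p' \quad \text{and} \quad b = c\, \beta\, b'
\qquad \text{with arrows } \alpha \neq \beta\,,
\end{equation}
where the paths $c$, $p'$ and $b'$ may be trivial. We call $\alpha$ the
\emph{branching arrow}. Let $C^n_\alpha$ be the span of the basis cochains with
branching arrow $\alpha$, and $D^n$ the span of those with $p = b$. Then
\begin{equation} \label{splitting}
C^n = D^n \oplus \bigoplus_{\alpha \in Q_1} C^n_\alpha\,.
\end{equation}
Every cochain in $C^n_\alpha$ is supported on $\alpha$. A reduced cochain lies
in $D^n$ exactly when it sends each composable tuple to a scalar multiple of
its product in $A$.

\begin{lemma} \label{stable}
We have $\partial D^n \subseteq D^{n+1}$ and
$\partial C^n_\alpha \subseteq C^{n+1}_\alpha$ for every arrow $\alpha$.
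\end{lemma}
\begin{proof}
Consider a basis cochain with input $p$ and output $b$. The three parts of
\eqref{differential} express its differential as a linear combination of basis
cochains whose input and output are, respectively,
\[
(qp,qb)\,, \qquad (p,b) \qquad \text{and} \qquad (pq,bq)
\]
for various paths $q$. If $p = b$, each of these pairs consists of equal paths.
Otherwise, multiplying \eqref{branching} by $q$ shows that each has the same
branching arrow as $(p,b)$.
\end{proof}

It remains to treat $D^n$. These are the cellular cochains of the classifying
space of $(Q,I)$, which Bustamante retracts onto the underlying graph of $Q$ in
\cite[Section~3]{Bus04}. The next lemma is an algebraic counterpart of that
retraction. We prove it directly, using the telescoping sum familiar from the
standard bimodule resolution of a path algebra.

\begin{lemma} \label{telescope}
Let $n \geq 1$ and let $f \in D^n$ be a cocycle. Then
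$f = \sum_{\alpha \in Q_1} f_\alpha$, where $f_\alpha \in D^n$ is a cocycle
supported on $\alpha$.
\end{lemma}
\begin{proof}
On composable tuples, define
\begin{equation} \label{piece}
f_\alpha(p_1,\ldots,p_n)
= u\, f(\alpha v,p_2,\ldots,p_n) - u\alpha\, f(v,p_2,\ldots,p_n)
\quad \text{if } p_1 = u \alpha v\,,
\end{equation}
and $f_\alpha(p_1,\ldots,p_n) = 0$ if $\alpha$ does not occur in $p_1$. Both
terms of \eqref{piece} are multiples of $p_1 \cdots p_n$, so this defines a
cochain $f_\alpha \in D^n$ supported on $\alpha$. As $\alpha$ runs through the
arrows of $p_1$ from left to right, the second term for each arrow cancels the
first term for the next. The final second term is zero, because there $v$ is
trivial and $f$ is reduced. Hence $\sum_\alpha f_\alpha = f$.

We show that $\partial f_\alpha = 0$. By Lemma~\ref{stable} we have
$\partial f_\alpha \in D^{n+1}$, so it suffices to evaluate on a composable
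tuple $(p_0,\ldots,p_n)$ whose product is not in $I$. Then every $n$-tuple
appearing in \eqref{differential} is composable. Write
$\mathbf{p} = (p_1,\ldots,p_n)$.

\begin{case}
The arrow $\alpha$ does not occur in $p_0$. The terms of \eqref{differential}
in which $f_\alpha$ has first argument $p_0$ vanish, which leaves
\[
\partial f_\alpha(p_0,\mathbf{p})
= p_0\, f_\alpha(p_1,\ldots,p_n) - f_\alpha(p_0p_1,p_2,\ldots,p_n)\,.
\]
If $p_1 = u \alpha v$, then $p_0p_1 = (p_0u) \alpha v$ and the two terms cancel
by \eqref{piece}. If $\alpha$ does not occur in $p_1$, both are zero.
\end{case}

\begin{case}
We have $p_0 = u \alpha v$. Let $\partial'$ denote \eqref{differential} without
its first term. Since $f$ is a cocycle,
$\partial' f(a,\mathbf{p}) = -a f(\mathbf{p})$ for all $a \in A$. Since
$\alpha$ cannot occur again in $p_1$, we have $f_\alpha(\mathbf{p}) = 0$, and so
$\partial f_\alpha(p_0,\mathbf{p}) = \partial' f_\alpha(p_0,\mathbf{p})$. In
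each term of the latter, the first argument of $f_\alpha$ is $u \alpha v$ or
$u \alpha (vp_1)$. Applying \eqref{piece} term by term gives
\[
\partial f_\alpha(p_0,\mathbf{p})
= u\, \partial' f(\alpha v,\mathbf{p}) - u\alpha\, \partial' f(v,\mathbf{p})
= -u \alpha v\, f(\mathbf{p}) + u \alpha v\, f(\mathbf{p}) = 0\,.
\]
\end{case}

Thus $f_\alpha$ is a cocycle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomposition}]
By Lemma~\ref{stable}, the components of a cocycle in \eqref{splitting} are
cocycles. The component in $C^n_\alpha$ is supported on $\alpha$, and
Lemma~\ref{telescope} applies to the component in $D^n$.
\end{proof}

\section{Vanishing of the cup product} \label{sec:cup}

We conclude with the argument of \cite[Section~6]{ALOS24}, using cocycles
supported on an arrow in place of irreducible cocycles.

\begin{lemma} \label{one-order}
Let $f \in C^m$ and $g \in C^n$ be supported on arrows $\alpha$ and $\beta$,
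respectively. Then $f \smile g = 0$ or $g \smile f = 0$ as a cochain.
\end{lemma}
\begin{proof}
Suppose $f \smile g$ is nonzero on $(p_1,\ldots,p_{m+n}) \in \cB^{m+n}$. By
\eqref{cup}, $p_1 \cdots p_m$ is a path containing $\alpha$ and
$p_{m+1} \cdots p_{m+n}$ is a path containing $\beta$. The values of $f$ and
$g$ are combinations of paths parallel to these and have nonzero product, so
$s(p_m) = t(p_{m+1})$. Hence $Q$ contains a path $\alpha c \beta$. If also
$g \smile f \neq 0$, then $Q$ likewise contains a path $\beta c' \alpha$, and
$\alpha c \beta c'$ is an oriented cycle, which is impossible.
\end{proof}

\begin{theorem} \label{main}
Let $\kk$ be a field and $A = \kk Q/I$ a triangular monomial algebra. Then
$\HH^m(A) \smile \HH^n(A) = 0$ for all $m,n \geq 1$.
\end{theorem}
\begin{proof}
By \eqref{reduction} and Proposition~\ref{decomposition}, the spaces $\HH^m(A)$
and $\HH^n(A)$ are spanned by classes of cocycles supported on an arrow. For two
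such cocycles $f$ and $g$, one of $f \smile g$ and $g \smile f$ is zero by
Lemma~\ref{one-order}. In either case \eqref{commutative} gives
$[f \smile g] = 0$.
\end{proof}

We close with a small example in which exactly one of the two products in
Lemma~\ref{one-order} is zero.

\begin{example}
Let $I = 0$ and let $Q$ be the quiver
$1 \rightrightarrows 2 \rightrightarrows 3$, with arrows
$\beta,\beta' \colon 1 \to 2$ and $\alpha,\alpha' \colon 2 \to 3$. For an arrow
$\gamma$, let $\delta_\gamma$ be the derivation that fixes the paths containing
$\gamma$ and sends the other paths to zero. It is a cocycle in $D^1$ supported
on $\gamma$. We have $\delta_\beta \smile \delta_\alpha = 0$, whereas
\[
\delta_\alpha \smile \delta_\beta
= (\alpha,\beta \pll \alpha\beta)
= -\partial(\alpha\beta \pll \alpha\beta)
\]
is a nonzero coboundary.
\end{example}

\end{document}
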